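\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Rc}{\check{\mathcal{R}}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE The super-spinorial $R$-operator\\[2mm] and the Euler operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{abstract}
\noindent
A short proof is given of the theorem of Fuksa, Isaev, Karakhanyan and Kirschner on the $RLL$ relation for the $osp$ invariant super-spinorial $R$-operator. We let the $L$-operators act on symbols of super-oscillator products. The quadratic constraint on the $osp$ generators then allows us to replace one generator in each product of two by the Euler operator. The $RLL$ relation becomes the recurrence for the coefficients of the $R$-operator, whose two factors come from the two orderings of the Euler operator.
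\end{abstract}

\section{Introduction}

The spinor representation of $so$ and the metaplectic representation of $sp$ are both generated by bilinears in oscillators, and they are special cases of the super-spinor representation of $osp$. The $R$-operator intertwining two such representations is a series in invariant contractions $I_k$ of symmetrized products of $k$ oscillators. Its coefficients obey a two-term recurrence which is much simpler than the calculations usually needed to reach it.

For $so$ the series was found by Shankar and Witten \cite{SW}. Chicherin, Derkachov and Isaev \cite{CDI1,CDI2} showed that it intertwines linear $L$-operators built from any generators $G_{ab}$ obeying a quadratic constraint. The $sp$ case was treated in \cite{IKK15}. The general theorem for $osp$ is due to Fuksa, Isaev, Karakhanyan and Kirschner \cite[Proposition 6]{FIKK}. Their proof splits the $RLL$ relation into a commutator part and an anticommutator part and evaluates each by generating functions. The simplest later derivation known to us is that of Isaev, Karakhanyan and Kirschner \cite{IKK20}, which extends \cite{KK19}. There the $I_k$ are shown to be polynomials in one invariant $z$, the $RLL$ relation is turned into finite-difference equations in $z$, and the series is shown to solve these equations.

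Here we prove the theorem of \cite{FIKK} directly, for every $osp$ superalgebra and all generators obeying the constraint. Two ingredients are not new. The first is the calculus of Weyl symbols (see \cite{Chev,BM}), of which the generating functions in \cite{CDI2,FIKK} are a dual form. The second is the idea of combining the constraint with the commutation relations so as to lower the degree in $G$. It is used in \cite[Sect.~8]{FIKK} and \cite[Proposition 2]{KK17} to obtain a cubic characteristic identity. Our observation is that on symbols this lowering produces the Euler operator, and that the $RLL$ relation then follows in a few lines. No result of the papers on $R$-operators is assumed below.

In Sect.~2 we fix the notation and describe multiplication by an $L$-operator in terms of symbols. In Sect.~3 we derive the one consequence of the constraint that we need. In Sect.~4 we compute the difference of the two sides of the $RLL$ relation for arbitrary coefficients and obtain the theorem, Proposition~\ref{main}. Appendix~\ref{app} compares our sign conventions with those of \cite{FIKK}.

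\section{The $L$-operator and the super-oscillator symbols}

\subsection{The super-oscillators and the generators of $osp$}

The indices $a,b,\dots$ take $N$ even values, $[a]=0$, and $M$ odd values, $[a]=1$. We fix $\epsilon=\pm1$ and put
\[
\sigma_{ab}=-\epsilon(-1)^{[a][b]} .
\]
Repeated upper and lower indices are summed; indices on sign factors do not count as repetitions. The super-metric $\ve_{ab}$ is an invertible matrix which vanishes unless $[a]=[b]$, and $\ve^{ab}$ is the inverse matrix. They obey
\begin{equation}\label{metric}
\ve_{ab}=-\sigma_{ab}\,\ve_{ba},\qquad
\ve^{ab}=-\sigma_{ab}\,\ve^{ba},\qquad
\omega\equiv\ve_{ab}\ve^{ab}=\epsilon(N-M).
\end{equation}
For families of operators $\xi^a,\eta^a$ of grading $[a]$ we write
\[
[\xi^a,\eta^b]_\epsilon=\xi^a\eta^b-\sigma_{ab}\,\eta^b\xi^a,\qquad
\xi_a=\ve_{ab}\xi^b,\qquad
\xi\cdot\eta=\ve_{ab}\xi^a\eta^b .
\]
The super-oscillator algebra $\A$ has generators $c^a$ and relations
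\begin{equation}\label{osc}
[c^a,c^b]_\epsilon=\ve^{ab}.
\end{equation}
Parentheses around indices denote supersymmetrization. This is the average over all orderings, with a factor $\sigma_{ab}$ for each exchange of neighbours $a,b$. For example, $c^{(a}c^{b)}=c^ac^b-\frac12\ve^{ab}$.

Let $G_{ab}$, of grading $[a]+[b]$, be generators of $osp$ in any associative superalgebra $\U$ with unit. It is convenient to absorb a sign,
\[
g_{ab}=\epsilon(-1)^{[a]}G_{ab}.
\]
The defining relations of $osp$ then read (see Appendix~\ref{app})
\begin{gather}
g_{ab}=\sigma_{ab}\,g_{ba},\label{sym}\\
[g_{ab},g_{cd}]_\pm=\ve_{cb}\,g_{ad}+\sigma_{ab}\,\ve_{ca}\,g_{bd}
+\sigma_{cd}\,\ve_{db}\,g_{ac}+\sigma_{ab}\sigma_{cd}\,\ve_{da}\,g_{bc},\label{comm}
\end{gather}
and the constraint imposed in \cite{FIKK} reads
\begin{equation}\label{constr}
\{g_{(ab},g_{c)d}\}_\mp=0 .
\end{equation}
Here $[x,y]_\pm=xy-(-1)^{[x][y]}yx$ and $\{x,y\}_\mp=xy+(-1)^{[x][y]}yx$.

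Tensor products with $\U$ are graded, so that $g_{ab}\,\xi^c=\sigma_{ac}\sigma_{bc}\,\xi^c g_{ab}$. We use the abbreviation
\[
g(\xi,\eta)=\xi^b\eta^a g_{ab}.
\]
By (\ref{metric}) and (\ref{sym}) we have $\ve^{ab}g_{ab}=\ve^{ba}g_{ab}=0$. Together with (\ref{sym}) this gives
\begin{equation}\label{gsym}
g(\xi,\eta)=g(\eta,\xi)\qquad\text{if}\quad
[\xi^a,\eta^b]_\epsilon=0\quad\text{or}\quad[\xi^a,\eta^b]_\epsilon=\ve^{ab}.
\end{equation}
The super-spinor generators are $F^{ab}=\epsilon(-1)^{[b]}c^{(a}c^{b)}$, and the $L$-operator is
\begin{equation}\label{L}
L(u)=u-\tfrac12F^{ab}\otimes G_{ba}=u-\tfrac12\,g(c,c)\ \in\ \A\otimes\U .
\end{equation}

\subsection{The symbols}

Let $\Sy$ be the algebra of polynomials in variables $\theta^a$ with $\theta^a\theta^b=\sigma_{ab}\theta^b\theta^a$. On a monomial $f=\theta^{a_1}\cdots\theta^{a_k}$ the derivatives are defined by
\[
\partial^af=\sum_{j=1}^k\sigma_{aa_1}\cdots\sigma_{aa_{j-1}}\,\ve^{aa_j}\;
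\theta^{a_1}\cdots\theta^{a_{j-1}}\theta^{a_{j+1}}\cdots\theta^{a_k}.
\]
The resulting relations are symmetric in $\theta$ and $\partial$:
\begin{equation}\label{heis}
[\theta^a,\theta^b]_\epsilon=[\partial^a,\partial^b]_\epsilon=0,\qquad
[\partial^a,\theta^b]_\epsilon=[\theta^a,\partial^b]_\epsilon=\ve^{ab}.
\end{equation}
The Euler operator $n$ multiplies a polynomial of degree $k$ by $k$. We have
\begin{equation}\label{euler}
\theta\cdot\partial=n,\qquad \partial\cdot\theta=\omega-n,
\end{equation}
where the second formula follows by contracting the last relation in (\ref{heis}) with $\ve_{ab}$.

Up to signs, $\A$ is the tensor product of a Clifford algebra and a Weyl algebra. By the Poincar\'e--Birkhoff--Witt theorem for these algebras, the map
\[
W:\ \theta^{a_1}\cdots\theta^{a_k}\ \mapsto\ c^{(a_1}\cdots c^{a_k)}
\]
is a linear isomorphism $\Sy\to\A$. We extend it to $\Sy\otimes\U$ by the identity on $\U$, and call $f$ the symbol of $W(f)$. On $\Sy\otimes\U$, where $g_{ab}$ acts by left multiplication, we introduce the operators
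\begin{equation}\label{PHQ}
P=g(\theta,\theta),\qquad H=g(\theta,\partial)=g(\partial,\theta),\qquad
Q=g(\partial,\partial),\qquad T=P+\tfrac14Q .
\end{equation}
The operators $P,H,Q$ change the degree by $2,0,-2$, respectively.

\begin{proposition}\label{symb}
For $f\in\Sy$ we have
\begin{equation}\label{LR}
g(c,c)\,W(f)=W\big((T+H)f\big),\qquad W(f)\,g(c,c)=W\big((T-H)f\big).
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
For $f=\theta^{a_1}\cdots\theta^{a_k}$ there are the standard rules
\begin{equation}\label{wick}
\begin{aligned}
c^a\,W(f)&=W\big((\theta^a+\tfrac12\partial^a)f\big),\\
\sigma_{aa_1}\cdots\sigma_{aa_k}\,W(f)\,c^a&=W\big((\theta^a-\tfrac12\partial^a)f\big).
\end{aligned}
\end{equation}
To see the first, move $c^a$ to the left end in each term of $W(\theta^af)$, using $\sigma_{ab}c^bc^a=c^ac^b-\ve^{ab}$. The terms without contraction add up to $c^aW(f)$. A contraction with $c^{a_j}$ arises when $c^{a_j}$ precedes $c^a$. For any fixed order of the other $k-1$ factors this happens in half of the orderings, and the sign does not depend on the position of the contracted pair, because $[a]=[a_j]$. So the contractions add up to $-\frac12W(\partial^af)$. Moving $c^a$ to the right end gives the second rule.

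Now apply each rule twice and note that $g(\theta\pm\frac12\partial,\theta\pm\frac12\partial)=T\pm H$. The first formula in (\ref{LR}) follows at once. In the second, the signs $\sigma_{aa_j}\sigma_{ba_j}$ from (\ref{wick}) cancel those from moving $g_{ab}$ through $f$. This leaves $W\big((T-H)f\big)=W(f)\,\sigma_{ab}c^ac^bg_{ab}=W(f)\,g(c,c)$. \qed

\section{The condition on the generators and the Euler operator}

The commutation relations (\ref{comm}) and the constraint (\ref{constr}) enter the proof only through the next statement.

\begin{proposition}\label{key}
If the generators obey (\ref{sym})--(\ref{constr}), then
\begin{equation}\label{four}
PH=-Pn,\qquad HP=(n-\omega)P,\qquad QH=Q(n-\omega),\qquad HQ=-nQ .
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
Let $(\xi,\eta)$ be either $(\theta,\partial)$ or $(\partial,\theta)$, and put $Z=g(\xi,\xi)$, $p_d=\xi^cg_{cd}$. Since $Z$ commutes with every $\xi^c$, we have
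\[
Zp_d+p_dZ=\xi^c\xi^b\xi^a\,\{g_{ab},g_{cd}\}_\mp,\qquad
Zp_d-p_dZ=\xi^c\xi^b\xi^a\,[g_{ab},g_{cd}]_\pm .
\]
The product $\xi^c\xi^b\xi^a$ is supersymmetric, so the first expression vanishes by (\ref{constr}). In the second we insert (\ref{comm}). The first two terms contain $\xi\cdot\xi=0$, and each of the last two gives $\xi_dZ$. Therefore
\begin{equation}\label{Zp}
Zp_d=Z\xi_d,\qquad p_dZ=-\xi_dZ .
\end{equation}
The two forms of $H$ in (\ref{PHQ}) are
\[
H=g(\eta,\xi)=\eta^dp_d,\qquad H=g(\xi,\eta)=\xi^c\eta^dg_{dc}=\sigma_{dd}\,p_d\,\eta^d .
\]
Moreover $\eta^d\xi_d=\eta\cdot\xi$, and $\sigma_{dd}\,\xi_d\eta^d=-\xi\cdot\eta$ by (\ref{metric}). Hence (\ref{Zp}) gives
\[
ZH=-Z\,(\xi\cdot\eta),\qquad HZ=-(\eta\cdot\xi)\,Z .
\]
In view of (\ref{euler}), the two choices of $(\xi,\eta)$ yield (\ref{four}). \qed

\section{The super-spinorial $R$-operator}

\subsection{The $RLL$ relation in terms of symbols}\label{meaning}

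Let $c_1^a,c_2^a$ generate the two factors of $\A\otimes\A$, with $[c_1^a,c_2^b]_\epsilon=0$.\footnote{One may equally take $c_1^ac_2^b=(-1)^{[a][b]}c_2^bc_1^a$. The two rules differ by the factor $-\epsilon$. In the products (\ref{RLL}) oscillators of one copy pass those of the other only in pairs, so the relation is the same for both rules.} Put $L_i(u)=u-\frac12g(c_i,c_i)$. We study the relation
\begin{equation}\label{RLL}
\Rc_{12}(u)\,L_1(u+v)\,L_2(v)=L_1(v)\,L_2(u+v)\,\Rc_{12}(u)
\end{equation}
for the series
\begin{equation}\label{R}
\Rc_{12}(u)=\sum_{k\ge0}\frac{r_k(u)}{k!}\,I_k,\qquad
I_k=\ve_{a_1b_1}\cdots\ve_{a_kb_k}\;c_1^{(a_1}\cdots c_1^{a_k)}\,c_2^{(b_k}\cdots c_2^{b_1)},
\end{equation}
whose numerical coefficients $r_k=r_k(u)$ are arbitrary for the moment. In the $so$ case the sum is finite. Otherwise it is a formal series in the supersymmetrized basis. By (\ref{LR}), multiplication by $L_i$ changes the degree of a symbol by at most two. Thus both sides of (\ref{RLL}) are well defined, with finitely many terms in each degree.

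Symbols now depend on $\theta_1$ and $\theta_2$, and the bracket $[\ ,\ ]_\epsilon$ vanishes between variables or derivatives with different labels. The element $s=\theta_1\cdot\theta_2=-\theta_2\cdot\theta_1$ commutes with all $\theta_i^a$. Nesting the factors of $s^k$ we see that it is the symbol of $I_k$. The symbol of $\Rc_{12}(u)$ is therefore
\[
r=\sum_{k\ge0}r_k\,e_k,\qquad e_k=\frac{s^k}{k!}\qquad(e_k=0\ \text{ for }k<0).
\]
We have $\partial_1^ae_k=\theta_2^ae_{k-1}$ and $\partial_2^ae_k=-\theta_1^ae_{k-1}$. With (\ref{gsym}) this gives
\begin{equation}\label{transfer}
H_1e_k=g(\theta_1,\theta_2)\,e_{k-1}=-H_2e_k,\qquad
Q_1e_k=P_2e_{k-2},\qquad Q_2e_k=P_1e_{k-2}.
\end{equation}

Let $\Delta$ be the symbol of the left-hand side of (\ref{RLL}) minus the right-hand side. Proposition~\ref{symb} gives
\begin{equation}\label{D1}
\begin{aligned}
4\Delta={}&(2u+2v-T_1+H_1)(2v-T_2+H_2)\,r\\
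&-(2v-T_1-H_1)(2u+2v-T_2-H_2)\,r .
\end{aligned}
\end{equation}
To check the order of the factors in the first line, note that $T_1-H_1$ corresponds to the map $yh\mapsto y\,g(c_1,c_1)\,h$, where $y\in\A\otimes\A$ and $h\in\U$. Since $g(c_1,c_1)$ commutes with $c_2^a$, this map sends $y\,g(c_2,c_2)$ to $y\,g(c_1,c_1)\,g(c_2,c_2)$, as required.

In (\ref{D1}) the operator $H_2$ acts directly on $r$, so by (\ref{transfer}) it may be replaced by $-H_1$. With $t=u+2v$ and $K=u+H_1$ we obtain
\begin{equation}\label{D2}
\begin{aligned}
4\Delta&=\big[(t-T_1+K)(t-T_2-K)-(t-T_1-K)(t-T_2+K)\big]\,r\\
&=2\,(T_1K-KT_2)\,r .
\end{aligned}
\end{equation}

\subsection{The coefficients of the $R$-operator}

By (\ref{transfer}) we have $T_2e_k=Q_1e_{k+2}+\frac14P_1e_{k-2}$. Both terms, like $e_k$ itself, have degree $k$ in $\theta_1$. So (\ref{four}), followed by (\ref{transfer}), evaluates the two products in (\ref{D2}):
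\begin{align*}
T_1K\,e_k&=(u-k)\,P_1e_k+\tfrac14(u+k-\omega)\,P_2e_{k-2},\\
KT_2\,e_k&=(u-k)\,P_2e_k+\tfrac14(u+k-\omega)\,P_1e_{k-2}.
\end{align*}
We subtract, multiply by $r_k$ and sum over $k$. The result is
\begin{equation}\label{defect}
\Delta=\frac18\sum_{k\ge0}\Big[\,4(u-k)\,r_k-(k+2+u-\omega)\,r_{k+2}\Big]\,(P_1-P_2)\,e_k .
\end{equation}
Thus (\ref{RLL}) holds whenever
\begin{equation}\label{rec}
(k+2+u-\omega)\,r_{k+2}(u)=4(u-k)\,r_k(u),\qquad k\ge0 .
\end{equation}
The even and the odd coefficients are independent, and $\Gamma(x+1)=x\Gamma(x)$ shows that the expressions (\ref{sol}) below solve (\ref{rec}). This completes the proof of the theorem of \cite{FIKK}.

\begin{proposition}\label{main}
Let $G_{ab}$ be generators of $osp$ obeying the constraint (\ref{constr}), and let $L(u)=u-\frac12F^{ab}\otimes G_{ba}$. Then the relation
\[
\Rc_{12}(u)\,L_1(u+v)\,L_2(v)=L_1(v)\,L_2(u+v)\,\Rc_{12}(u)
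\]
holds for the $R$-operator (\ref{R}) with the coefficients
\begin{equation}\label{sol}
\begin{aligned}
r_{2m}(u)&=(-4)^m\,\frac{\Gamma(m-\frac u2)}{\Gamma(m+1+\frac{u-\omega}2)}\,A(u),\\
r_{2m+1}(u)&=(-4)^m\,\frac{\Gamma(m-\frac{u-1}2)}{\Gamma(m+1+\frac{u-\omega+1}2)}\,B(u),
\end{aligned}
\end{equation}
where $\omega=\epsilon(N-M)$ and the functions $A(u)$, $B(u)$ are arbitrary.
\end{proposition}

\noindent{\bf Remark.}
We have not divided by any function of $u$ or $\omega$. Hence every solution of (\ref{rec}) gives a solution of (\ref{RLL}), also for $\omega=0$ and at the poles of (\ref{sol}). Conversely, the symbols $P_1e_k$ and $P_2e_k$ in (\ref{defect}) all have different bidegrees in $\theta_1,\theta_2$. So (\ref{RLL}) forces (\ref{rec}) for every $k$ with $P_1e_k\neq0$.

\section{Discussion}

The proof is short because of the cancellation in (\ref{D2}). It removes the parameter $v$ and the products $T_1T_2$ and $H_1H_2$ before anything has to be evaluated. In each remaining product of two generators, $H_1$ stands next to $P_1$ or $Q_1$ and can be replaced by $-\theta\cdot\partial=-n$ or $-\partial\cdot\theta=n-\omega$. These two orderings are the origin of the factors $u-k$ and $k+2+u-\omega$ in the recurrence.

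In comparison with \cite{FIKK}, the invariance of the $I_k$ needs no separate proof, the $RLL$ relation is not split into parts, and no four-index tensor multiplying $G_{bc}G_{da}$ has to be computed. In comparison with \cite{IKK20}, we need neither the expression of the $I_k$ as polynomials in $z$, nor their generating function, nor finite-difference equations. The approach of \cite{KK19,IKK20} also yields a solution in the form of a ratio of $\Gamma$-functions of $z$, which we have not considered.

Our argument was suggested by crossing, familiar from factorized scattering. The symbol $e^s$ is the kernel of the identity operator on $\Sy$, and (\ref{transfer}) expresses transposition with respect to it. From this point of view $r$ is the kernel of the operator with eigenvalue $r_k$ in degree $k$. Then (\ref{rec}) is a relation between neighbouring eigenvalues, of the kind used for $s\ell(2)$ in \cite{KRS}.

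\appendix
\section{The sign conventions}\label{app}

We check that (\ref{sym})--(\ref{constr}) are the hypotheses on $G_{ab}$ made in \cite{FIKK}. In exponents we write $a$ for $[a]$.

The symmetry condition in \cite[Sect.~4]{FIKK} is $G_{ab}=-\epsilon(-1)^{ab+a+b}G_{ba}$. With $G_{ab}=\epsilon(-1)^ag_{ab}$ this is (\ref{sym}). The commutation relations given there become, after lowering the indices,
\begin{align*}
(-1)^{b(c+d)}[G_{ab},G_{cd}]_\pm={}&\epsilon(-1)^{bd}\ve_{cb}G_{ad}+\epsilon(-1)^{d}\ve_{ca}G_{db}\\
&-\epsilon(-1)^{c}\ve_{bd}G_{ac}-\epsilon(-1)^{ac}\ve_{ad}G_{cb}.
\end{align*}
The two indices of the super-metric have equal gradings, so the substitution gives
\begin{align*}
[g_{ab},g_{cd}]_\pm={}&\ve_{cb}\,g_{ad}+(-1)^{ab+bd}\ve_{ca}\,g_{db}\\
&-(-1)^{cd+d}\ve_{bd}\,g_{ac}-(-1)^{ab+bc+cd+d}\ve_{ad}\,g_{cb}.
\end{align*}
By (\ref{metric}) and (\ref{sym}) this agrees with (\ref{comm}) term by term.

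The constraint in \cite[Sect.~6.4]{FIKK} is $\{G_{(ab},G_{c)d}\}_\mp=0$, where an exchange of neighbouring indices $x,y$ carries the modified sign $\sigma_{xy}(-1)^{x+y}$. We have
\[
\{g_{ab},g_{cd}\}_\mp=(-1)^{a+b+c}\,(-1)^{b}\,\{G_{ab},G_{cd}\}_\mp .
\]
The first factor is symmetric in $a,b,c$. The second is determined by the middle one of these three indices, so an exchange of neighbours $x,y$ multiplies it by $(-1)^{x+y}$. This accounts for the modified sign, and the constraint coincides with (\ref{constr}).

\end{document}
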